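\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newenvironment{Definition}{\refstepcounter{Theorem}\par\medskip\noindent{\bf Definition \theTheorem}\ }{\par\medskip}
\newenvironment{Proof}{\par\noindent{\bf Proof}\ }{\hfill$\Box$\par\medskip}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\dcl}{\mathrm{dcl}}

\title{Suitably generic points on curves without heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C\subset K^2\times K^2$ be an irreducible curve over an algebraically closed field $K$ of characteristic $0$ and transcendence degree at least $2$. Ghioca, Marker and Steinhorn proved that if neither projection of $C$ lies in a curve defined over the algebraic numbers, then some $K$-point of $C$ consists of two algebraically independent pairs. We give a short proof from the exchange property for transcendence bases. It applies to any number of tuples. It also adapts to real closed fields, where it removes a density hypothesis, and to their o-minimal expansions.
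\end{abstract}

\section{Introduction}

Suppose $f$ and $g$ are functions on a curve $C$ over an algebraically closed field $K$, and that they satisfy no polynomial relation over $\Q$. Is there a $K$-point at which their values satisfy none? This is easy when $K$ is transcendental over a field of definition of $C$, $f$ and $g$, since a generic point is then available. Otherwise, evaluating at a point necessarily creates new relations, and we must keep them away from $f$ and $g$.

Ghioca, Marker and Steinhorn \cite[Theorem 3.2]{gms} showed that this can be done for two pairs of functions at once, provided that $K$ has transcendence degree at least $2$. Their result is Theorem \ref{main} below. Their proof rests on the bounded height theorem of Ghioca, Masser and Zannier \cite{gmz} and on a comparison of heights along a curve. Since these tools have nondegeneracy hypotheses, the argument divides into five lemmas, according to which coordinates are constant and over which fields various projections of $C$ are defined.

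The proof given here uses no heights and treats all such curves alike. If $K$ has transcendence degree $n$, then the function field of $C$ has transcendence degree $n+1$. We extend each pair to a transcendence base of the function field in such a way that the bases share a nonconstant function $u$. At all but finitely many points of $C$, the field $K$ is algebraic over the $n+1$ values taken by each base. If $u$ takes a rational value at such a point, then the other $n$ values are forced to be independent.

The devices involved are classical. We find $u$ by the kind of general linear combination used for the primitive element theorem. Geometrically, setting $u$ equal to a constant amounts to taking a general hyperplane section, as in Bertini's theorems. Combinatorially, it amounts to truncating a matroid by contracting a general element. Mantova \cite[Proposition 3.3]{mantova} uses the level sets of a well-chosen function in a similar spirit, to preserve multiplicative independence.

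Two elementary lemmas are proved in \S\ref{prelim}, and the proof of the theorem is completed in \S\ref{MT}. There we also obtain the extension to any number of pairs predicted in \cite{gms}. The remaining sections are applications of the method: \S\ref{real} treats real closed fields and their o-minimal expansions, and \S\ref{rigid} returns to the rigid fields that motivated \cite{gms}. We write $\td(K)$ for the transcendence degree of $K$. Transcendence degree, transcendence bases and algebraic independence are over $\Q$ unless another field is named.

\section{Preliminaries on curves and fields}\label{prelim}

Let $K$ be an algebraically closed field of characteristic $0$ and let $C$ be an irreducible affine curve over $K$, identified with its set of $K$-points. We regard $K$ as the constants in the coordinate ring $K[C]$. The function field $K(C)$ has transcendence degree $1$ over $K$, and a nonzero element of $K[C]$ has finitely many zeros. A nonconstant element of $K[C]$ takes all but finitely many values in $K$, since its image is infinite and constructible.

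\begin{Lemma}\label{avoid}
Let $t,\alpha_1,\dots,\alpha_n$ be elements of a field of characteristic $0$, and let $L_1,\dots,L_r$ be subfields, none of which contains all of these elements. There is an integer $c$ such that
$$u_c=t+c\alpha_1+c^2\alpha_2+\dots+c^n\alpha_n$$
lies in no $L_i$.
\end{Lemma}
\begin{Proof}
If $L_i$ contained $u_c$ for $n+1$ distinct integers $c$, then inverting a Vandermonde matrix over $\Q$ would put $t,\alpha_1,\dots,\alpha_n$ in $L_i$. So at most $rn$ integers fail.
\end{Proof}

\begin{Lemma}\label{evaluate}
Let $\mathbf g$ be a finite tuple from $K[C]$, and suppose $\alpha\in K$ is algebraic over the subfield $\Q(\mathbf g)$ of $K(C)$. Then $\alpha$ is algebraic over $\Q(\mathbf g(P))$ for all but finitely many $P\in C$.
\end{Lemma}
\begin{Proof}
Write $\sum_{j=0}^d p_j(\mathbf g)\alpha^j=0$, where the $p_j$ are polynomials over $\Q$ and $p_d(\mathbf g)\ne0$. Evaluating at $P$ gives $\sum_{j=0}^d p_j(\mathbf g(P))\alpha^j=0$. This equation for $\alpha$ has nonzero leading coefficient unless $P$ is one of the finitely many zeros of $p_d(\mathbf g)$.
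\end{Proof}

\section{Main theorem}\label{MT}

\begin{Proposition}\label{functions}
Let $K$ be an algebraically closed field of characteristic $0$ with $\td(K)=n<\infty$, and let $C$ be an irreducible affine curve over $K$. Suppose each of $\mathbf f_1,\dots,\mathbf f_r$ is an algebraically independent tuple from $K[C]$ of length at most $n$. Then there are infinitely many $P\in C$ such that each tuple $\mathbf f_i(P)$ is algebraically independent.
\end{Proposition}
\begin{Proof}
Let $\alpha_1,\dots,\alpha_n$ be a transcendence base for $K$ and let $t\in K[C]$ be nonconstant. Then $t,\alpha_1,\dots,\alpha_n$ is a transcendence base for $K(C)$. Let $L_i$ be the field of elements of $K(C)$ algebraic over $\Q(\mathbf f_i)$. As $\td(L_i)\le n$, no $L_i$ contains this whole base. By Lemma \ref{avoid}, there is $\beta\in K$ such that $u=t+\beta$ lies in no $L_i$.

Each tuple $(u,\mathbf f_i)$ is therefore algebraically independent. By the exchange property, we can append some of $t,\alpha_1,\dots,\alpha_n$ to obtain a transcendence base $(u,\mathbf g_i)$ for $K(C)$. Here $\mathbf g_i$ is an $n$-tuple from $K[C]$ extending $\mathbf f_i$. Every $\alpha_j$ is algebraic over $\Q(u,\mathbf g_i)$, so Lemma \ref{evaluate} shows that, for all but finitely many $P\in C$,
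\begin{equation}\label{span}
\alpha_1,\dots,\alpha_n\ \text{ are algebraic over }\ \Q(u(P),\mathbf g_i(P))\quad\text{for every } i.
\end{equation}

Since $u$ is nonconstant, it takes all but finitely many rational values. Hence infinitely many $P$ satisfy both (\ref{span}) and $u(P)\in\Q$. For such a point, $\alpha_1,\dots,\alpha_n$ are algebraic over $\Q(\mathbf g_i(P))$, so this field has transcendence degree $n$. Its $n$ generators $\mathbf g_i(P)$ must then be algebraically independent, and so is the subtuple $\mathbf f_i(P)$.
\end{Proof}

\begin{Theorem}[Ghioca--Marker--Steinhorn]\label{main}
Suppose $K$ is algebraically closed of characteristic $0$, $\td(K)\ge2$, and $C\subset K^2\times K^2$ is an irreducible curve. Write $C_0$ and $C_1$ for the Zariski closures of its images in the two factors, and assume that no curve defined over $\Qbar$ contains $C_0$ or $C_1$. Then $C$ has a point $(x_0,y_0,x_1,y_1)$ for which each of the pairs $(x_0,y_0)$ and $(x_1,y_1)$ is algebraically independent.
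\end{Theorem}
\begin{Proof}
Let $X_0,Y_0,X_1,Y_1\in K[C]$ be the coordinate functions. If $p(X_i,Y_i)=0$ for a nonzero polynomial $p$ over $\Q$, then some irreducible factor of $p$ over $\Qbar$ vanishes on $C_i$, contrary to hypothesis. Thus each pair $(X_i,Y_i)$ is algebraically independent, and Proposition \ref{functions} gives the required point when $\td(K)$ is finite.

In general, $C$ is defined over an algebraically closed subfield $K'$ with $2\le\td(K')<\infty$. Its $K'$-points form an irreducible curve over $K'$ that is Zariski dense in $C$. The two pairs of coordinate functions remain algebraically independent on that curve, and we apply the proposition there.
\end{Proof}

The same deduction, with $r$ tuples of length $m$ in place of two pairs, proves the following. The case $m=2$ is the generalization proposed at the end of \cite[\S3]{gms}.

\begin{Corollary}\label{many}
Suppose $K$ is algebraically closed of characteristic $0$ and $\td(K)\ge m$. Let $C\subset (K^m)^r$ be an irreducible curve, none of whose $r$ projections to $K^m$ lies in a hypersurface defined over $\Qbar$. Then infinitely many points of $C$ consist of $r$ tuples, each of which is algebraically independent.
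\end{Corollary}

Heights do give information beyond the statement of Theorem \ref{main}. In the nondegenerate case, the proof of \cite[Lemma 3.3]{gms} shows that every point of large enough height has the required property. Our argument does not address that refinement.

\section{Real algebraic consequences}\label{real}

Over a real closed field we want the point to lie in a prescribed interval. The only new issue is to make $u$ take a rational value there.

It costs nothing to let $K$ be an o-minimal expansion of a real closed field. We use the following standard facts; see \cite{vdd,pillay,ps}. Definable closure $\dcl$ has the exchange property, and so gives notions of independence, basis and rank. Definably closed subsets are elementary substructures. An $m$-tuple is dependent exactly when it lies in a $\emptyset$-definable subset of $K^m$ with empty interior. In a pure real closed field, independence is algebraic independence and rank is transcendence degree.

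\begin{Definition}
A $K$-definable map $\mathbf f:(a,b)\to K^m$ is {\em independent} if it sends no subinterval into a $\emptyset$-definable set with empty interior.
\end{Definition}

For pure real closed fields and $m=2$, this agrees with \cite[Definition 4.1]{gms} by quantifier elimination.

\begin{Theorem}\label{ominimal}
Suppose $K$ has rank at least $m$, $a<b$ are in $K$, and each of $\mathbf f_1,\dots,\mathbf f_r:(a,b)\to K^m$ is $K$-definable and independent. Then there is $z\in(a,b)$ such that each tuple $\mathbf f_i(z)$ is independent.
\end{Theorem}
\begin{Proof}
After an affine change of variable, $(a,b)=(0,1)$. Passing to the definable closure of a large enough finite set, we may assume that $K$ has finite rank $n\ge m$. Choose a basis $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_n)$. Inverting some of its entries, we arrange that $|\alpha_j|\le1$ for all $j$.

By compactness, some element $t$ of an elementary extension satisfies every formula over $K$ that holds of $1/N$ for all large integers $N$. Then $0<t<1$ and $t\notin K$. Moreover:
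\begin{itemize}
\item[$(*)$] every formula over $K$ true of $t$ holds throughout some subinterval of $(0,1)$ with rational endpoints.
\end{itemize}
Indeed, such a formula holds of infinitely many $1/N$, and by o-minimality two of these lie in one interval on which it holds.

By $(*)$, each tuple $\mathbf f_i(t)$ is independent. The field $L_i=\dcl(\mathbf f_i(t))$ has rank $m\le n$, so it does not contain all of $t,\alpha_1,\dots,\alpha_n$. Lemma \ref{avoid} gives $\beta=\sum_j c^j\alpha_j$, with $c$ an integer, such that $t+\beta$ lies in no $L_i$. Append some of $t,\alpha_1,\dots,\alpha_n$ to $(t+\beta,\mathbf f_i(t))$ to obtain a basis $(t+\beta,\mathbf g_i(t))$ of $\dcl(t,\boldsymbol\alpha)$. Here $\mathbf g_i:(0,1)\to K^n$ is a $K$-definable map whose first $m$ coordinates are $\mathbf f_i$. There are $\emptyset$-definable maps $H_i$ such that the equations
$$\boldsymbol\alpha=H_i(z+\beta,\mathbf g_i(z)),\qquad i=1,\dots,r,$$
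hold for $z=t$. By $(*)$, they hold on an interval $I\subseteq(0,1)$ with rational endpoints.

Since $|\beta|$ is bounded by an integer and $I$ has positive rational length, $I+\beta$ contains a rational number. Choose $z\in I$ with $z+\beta\in\Q$. Then $\boldsymbol\alpha$ is definable over each $n$-tuple $\mathbf g_i(z)$. Hence $\mathbf g_i(z)$ is independent, and so is $\mathbf f_i(z)$.
\end{Proof}

For pure real closed fields and $m=r=2$, this is \cite[Corollary 4.3]{gms} without the hypothesis that all real closed subfields of positive transcendence degree are dense. A proof avoiding that hypothesis is requested at the end of \cite[\S4]{gms}.

\section{Rigid real closed fields}\label{rigid}

Marker and Steinhorn \cite{ms} found a non-Archimedean real closed field of transcendence degree $2$ that is rigid, that is, has no automorphism besides the identity. Lange \cite{lange} obtained every transcendence degree from $2$ to $\aleph_0$, and Ghioca, Marker and Steinhorn reached $\aleph_1$.

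Following \cite{gms}, say that $K$ has {\em unique independent pairs} if distinct independent pairs in $K^2$ have distinct types over $\emptyset$. In rank at least $2$ this implies rigidity. The extension step in their construction is \cite[Theorem 5.3]{gms}, and they ask whether it holds for o-minimal expansions. With Theorem \ref{ominimal} in hand, their argument shows that it does.

\begin{Corollary}\label{extend}
Let $K$ be a countable o-minimal expansion of a real closed field in a countable language. If $K$ has rank at least $2$ and unique independent pairs, then some proper elementary extension $\dcl(K\cup\{x\})$ has unique independent pairs.
\end{Corollary}
\begin{Proof}
Let $\mathbf f_1,\mathbf f_2:K\to K^2$ be $K$-definable. We claim that every bounded open interval $I$ has an open subinterval $J$ satisfying one of the following:
\begin{itemize}
\item[i)] $\mathbf f_1=\mathbf f_2$ on $J$;
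\item[ii)] some $\mathbf f_i(J)$ lies in a $\emptyset$-definable set with empty interior;
\item[iii)] some $\emptyset$-definable set contains $\mathbf f_1(J)$ and is disjoint from $\mathbf f_2(J)$.
\end{itemize}
Suppose no subinterval satisfies i) or ii). Shrinking $I$, we may take the two maps to be continuous and nowhere equal on $I$. By Theorem \ref{ominimal}, there is $z\in I$ at which both values are independent pairs. These pairs are distinct, so some $\emptyset$-definable set $X$ contains $\mathbf f_1(z)$ but not $\mathbf f_2(z)$. The boundary of $X$ is $\emptyset$-definable with empty interior, and so contains neither pair. By continuity, iii) holds near $z$.

Now enumerate the elements of $K$ and the pairs of $K$-definable maps $K\to K^2$. Choose bounded open intervals $J_0\supseteq J_1\supseteq\cdots$ such that $J_s$ omits the $s$th element and satisfies i), ii) or iii) for the $s$th pair of maps. In an elementary extension, take $x$ lying in every $J_s$. Then $x\notin K$. Any two pairs from $\dcl(K\cup\{x\})$ have the form $\mathbf f_1(x)$ and $\mathbf f_2(x)$. By construction they are equal, or one of them is dependent, or their types differ.
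\end{Proof}

As in \cite[Corollary 5.5]{gms}, one can start from the field of \cite{ms}, apply Corollary \ref{extend} repeatedly, and take unions at limit stages. Thus the rigid non-Archimedean real closed fields of each transcendence degree $2\le\kappa\le\aleph_1$ are also obtained without heights.

\begin{thebibliography}{9}

\bibitem{vdd} L. van den Dries, {\em Tame Topology and O-minimal Structures}, London Math. Soc. Lecture Note Series 248, Cambridge University Press, 1998.

\bibitem{gms} D. Ghioca, D. Marker and C. Steinhorn, Finding suitably generic points on curves with an application to the construction of rigid real closed fields, arXiv:2608.18652.

\bibitem{gmz} D. Ghioca, D. Masser and U. Zannier, Bounded height conjecture for function fields, {\em New York J. Math.} 21 (2015), 837--846.

\bibitem{lange} M. Lange, Some more rigid real closed fields, arXiv:2608.16766.

\bibitem{mantova} V. Mantova, A pseudoexponential-like structure on the algebraic numbers, arXiv:1202.4022.

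\bibitem{ms} D. Marker and C. Steinhorn, Rigid real closed fields, arXiv:2407.00542.

\bibitem{pillay} A. Pillay, On groups and fields definable in o-minimal structures, {\em J. Pure Appl. Algebra} 53 (1988), 239--255.

\bibitem{ps} A. Pillay and C. Steinhorn, Definable sets in ordered structures I, {\em Trans. Amer. Math. Soc.} 295 (1986), 565--592.

\end{thebibliography}

\end{document}
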